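\documentclass[a4paper,11pt]{amsart}

\title[The number of Egyptian fractions]{A power-saving asymptotic formula\\ for the number of Egyptian fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
Let $E_N$ be the set of rational numbers that are sums of distinct unit fractions with denominators at most $N$. We prove an asymptotic formula for $\ln|E_N|$ with error term $O(N^{0.263})$. Its main term is built from a single function $W$ of class $C^3$, which is characterized by
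\[
W(e^s)=e^sW(s)\qquad\text{and}\qquad \ln|E_N|\sim\frac{N}{\ln N}\,W(\ln\ln\ln N).
\]
We also obtain asymptotic formulas for the number of $n\leq N$ at which $|E_n|$ doubles, and for the largest size of a subset of $\{1,\dots,N\}$ whose reciprocals have distinct subset sums.
\end{abstract}

\maketitle

\section{Introduction}

Sums of reciprocals of distinct positive integers are known as \emph{Egyptian fractions}; an account of the many questions about them can be found in~\cite{BloomElsholtz}. Here we count the values they take when the denominators are bounded, that is, the elements of
\[
E_N:=\Big\{\sum_{n\in S}\frac1n\colon S\subseteq\{1,\dots,N\}\Big\}.
\]
The problem of estimating $|E_N|$ appears in the book of Erd\H{o}s and Graham~\cite[p.~43]{ErdosGraham}, and it is Problem~320 in~\cite{Bloom}.

Write $\ln_k$ for the $k$-fold logarithm. Bleicher and Erd\H{o}s~\cite{BE1,BE2} bounded $\ln|E_N|$ from both sides by products of iterated logarithms. Their upper bound~\cite[Th.~3]{BE2} is
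\begin{equation}\label{eq:BE}
\ln|E_N|\leq\frac{N\ln_kN}{\ln N}\prod_{j=3}^k\ln_jN\qquad\text{if }\ln_{2k}N\geq1.
\end{equation}
Their lower bound was sharpened by Bettin, Greni\'e, Molteni and Sanna~\cite[Th.~1]{BGMS} to
\begin{equation}\label{eq:BGMS}
\ln|E_N|\geq2\ln2\,\Big(1-\frac{3/2}{\ln_kN}\Big)\frac{N}{\ln N}\prod_{j=3}^k\ln_jN\qquad\text{if $k\geq4$ and }\ln_kN\geq3/2.
\end{equation}
Two further results were announced in 2026 in connection with~\cite{Bloom}. Young, Zhu and Luo, in work assisted by an AI system, showed that~\eqref{eq:BGMS} gives the right order of magnitude for the best choice of $k$. Kominers and Neu gave an asymptotic formula in which the product of logarithms is multiplied by a continuous, non-constant function of its last factor, with a relative error of about $1/\ln_3N$. We quote these two announcements from memory, and our proofs do not depend on them. We claim no novelty for the first-order asymptotics of $\ln|E_N|$.

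In this paper we reduce the relative error to a negative power of $N$.

\begin{theorem}\label{thm:main}
There is a unique continuous function $W\colon\R\to(0,+\infty)$ such that
\begin{equation}\label{eq:FE}
W(e^s)=e^s\,W(s)\qquad\text{for all }s\in\R
\end{equation}
and $\ln|E_N|\sim\frac{N}{\ln N}W(\ln_3N)$. This function is of class $C^3$, and the following holds for large $N$.
\begin{enumerate}
\item[(i)] With $s=\ln N$, we have
\[
\ln|E_N|=N\Big(W''(s)+\big(1+\ln W''(s)\big)W'''(s)\Big)+O\Big(\frac{N}{(\ln N)^{2.47}}\Big).
\]
\item[(ii)] The function $s\mapsto sW''(s)-s/N$ has a maximum on $[1,+\infty)$. If $X_N$ is any point at which it is attained, then
\[
\ln|E_N|=X_N+O\big(N^{0.263}\big).
\]
\end{enumerate}
Under the Riemann hypothesis, the error in {\rm(ii)} is $O(N^{1/4+\eps})$ for every $\eps>0$.
\end{theorem}

To compare this with~\eqref{eq:BGMS}, let $k$ be the integer for which $1\leq\ln_kN<e$. By~\eqref{eq:FE},
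\[
W(\ln_3N)=W(\ln_{k+1}N)\prod_{j=3}^k\ln_jN,\qquad\text{where }0\leq\ln_{k+1}N<1.
\]
Thus the restriction of $W$ to $[0,1]$ is the coefficient in the first-order asymptotics, and it determines $W$ everywhere. Part~(ii) says that this one coefficient determines $\ln|E_N|$ up to an error much smaller than its square root. Part~(i) is less precise, with relative error $O((\ln N)^{-1.47})$, but it involves no maximization. Differentiating~\eqref{eq:FE} gives $W'(1)-W'(0)=W(0)>0$. So the mere differentiability of $W$ shows, with no computation, that the coefficient is not constant.

We obtain $W$ as a limit, and we know no closed form for it. Unlike~\eqref{eq:BGMS}, our estimates are not numerically explicit. We do not claim that the exponents are optimal.

The proof of~\eqref{eq:BGMS} is based on the set $\UU:=\{n\geq1\colon|E_n|=2|E_{n-1}|\}$, where $E_0:=\{0\}$. Let $U(x)$ be the number of its elements up to $x$. Let also $R(x)$ be the largest size of a set of positive integers up to $x$ whose reciprocals have distinct subset sums; its estimation is Problem~321 in~\cite{Bloom}. One has $U(N)\leq R(N)\leq\ln|E_N|/\ln2$, and the results quoted above imply that the three quantities have the same order of magnitude. We find the asymptotic behaviour of the first two.

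\begin{theorem}\label{thm:UR}
There are solutions $W_U$ and $W_R$ of~\eqref{eq:FE}, of class $C^1$, such that
\[
G(N)=\frac{N}{\ln N}\bigg(W_G'(\ln_2N)+O\Big(\frac{(\ln_3N)^2}{\ln_2N}\Big)\bigg)\sim\frac{N}{\ln N}\,W_G(\ln_3N)
\]
for $G\in\{U,R\}$. Moreover, $0<W_U<W_R<W/\ln2$ at every point.
\end{theorem}

A quotient of two positive solutions of~\eqref{eq:FE} takes all its values on $[0,1]$. Hence, for large $N$, both $U(N)/R(N)$ and $R(N)\ln2/\ln|E_N|$ stay in a compact subset of $(0,1)$. The same is then true of $U(N)\ln2/\ln|E_N|$, which was studied numerically in~\cite{BGMS}. In particular, every lower bound for $\ln|E_N|$ that comes from a set with distinct subset sums loses a constant factor.

As in the work of Bleicher and Erd\H{o}s, we sort the denominators by their large prime factors. A large prime $p$ contributes to $\ln|E_N|$ the logarithm of the number of classes modulo $p$ met by $E_m$, where $m=\lfloor N/p\rfloor$. A count of congruent pairs, in the manner of Gallagher's larger sieve~\cite{Gallagher}, shows that this number is usually $\min(|E_m|,p)$ up to a power of $\ln p$ (see~\cite{EberhardVarju} for a related use of sieves). This leads to a recursion involving $\min(\ln|E_m|,\ln N)$, which to our recollection also underlies the announcements above.

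The loss of a power of $\ln p$ is too large for Theorem~\ref{thm:main}. Our main arithmetic step, Lemma~\ref{lem:cover}, removes it: for almost all $p$, the set $E_m$ meets almost all classes as soon as $\ln|E_m|$ exceeds $\ln p+(\ln p)^{1/2+\eps}$. The recursion then becomes so accurate that its iterates converge together with three derivatives, and $\ln|E_N|$ can be recovered from the limit.

\section*{Notation}

The letters $p$ and $q$ denote primes, and $\pi(x)$ counts the primes up to $x$. For a finite set $S$ of positive integers, $E(S)$ is the set of subset sums of the reciprocals of its elements. A rational number with denominator prime to $p$ is reduced modulo $p$ in the usual way, and $\bar q$ is the inverse of $q$ modulo $p$. We write $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer, and $\Av$ for the mean over a finite set. All estimates are meant for large values of the variable. The notation $\Ot(s^a)$ stands for $O(s^a(\ln s)^C)$ with some constant $C$.

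\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $F(x):=\ln|E_{\lfloor x\rfloor}|$. We have $E_n=E_{n-1}\cup(E_{n-1}+1/n)$, and the union is disjoint if $n$ is prime. Therefore
\begin{equation}\label{eq:steps}
0\leq F(n)-F(n-1)\leq\ln2,\qquad F(p)-F(p-1)=\ln2.
\end{equation}
From this and the case $k=3$ of~\eqref{eq:BE} we get
\begin{equation}\label{eq:crude}
\frac{x}{\ln x}\ll F(x)\ll\frac{x(\ln_3x)^2}{\ln x}.
\end{equation}
We fix real numbers $\kappa$ and $\theta$ with $1/2<\kappa<\theta<2/3$ and
\begin{equation}\label{eq:gaps}
\pi(t+t^\theta)-\pi(t)\gg t^\theta/\ln t.
\end{equation}
Baker, Harman and Pintz~\cite{BHP} proved~\eqref{eq:gaps} for $\theta=0.525$. Under the Riemann hypothesis it holds for every $\theta\in(1/2,2/3)$.

Let $s$ be a large real number, and set $x:=e^s$ and $K:=\lfloor s^3\rfloor$. For $1\leq m<K$, let $\PP_m$ be the set of primes in $(x/(m+1),x/m]$. The prime number theorem with the classical error term gives
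\begin{equation}\label{eq:PNT}
|\PP_m|=x\int_m^{m+1}\frac{\mathrm{d}v}{(s-\ln v)v^2}+O\Big(\frac{x}{s^8}\Big)\geq\frac{x}{2s^7}.
\end{equation}
We define $\lambda_m:=\Av_{p\in\PP_m}\ln|E_m\bmod p|$.

\begin{lemma}\label{lem:split}
We have $F(x)=\sum_{m<K}|\PP_m|\lambda_m+O(x/s^3)$.
\end{lemma}

\begin{proof}
Let $y:=x/K$, so that $y>\sqrt x$. The elements of $E_{\lfloor x\rfloor}$ are the numbers
\[
\xi=a_0+\sum_{y<p\leq x}\frac{a_p}{p},\qquad a_p\in E_{\lfloor x/p\rfloor},
\]
where $a_0$ is a subset sum of the reciprocals of the integers up to $x$ with no prime factor above $y$. Since $p\xi\equiv a_p\pmod p$, the map $\xi\mapsto(p\xi\bmod p)_{y<p\leq x}$ takes exactly $\prod_{y<p\leq x}|E_{\lfloor x/p\rfloor}\bmod p|$ values. Two numbers with the same image differ by a multiple of $1/D$, where $D:=\prod_{p\leq y}p^{\lfloor s/\ln p\rfloor}$, and both lie in $[0,s+1]$. Hence each fibre has at most $(s+2)D$ elements. The claim follows because $\ln D\leq s\pi(y)\ll y$.
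\end{proof}

We shall use the following observation twice. If $a$ and $a'$ are distinct elements of $E_m$, then
\begin{equation}\label{eq:height}
m!\,|a-a'|\ \text{ is a positive integer not exceeding }\ m\cdot m!\leq m^m.
\end{equation}

\begin{lemma}\label{lem:pairs}
If $m<K$ and $S\subseteq\{1,\dots,m\}$, then
\[
\Av_{p\in\PP_m}\frac{1}{|E(S)\bmod p|}\leq\frac{1}{|E(S)|}+\frac{2s^{10}}{x}.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $1/|E(S)\bmod p|$ is at most the proportion of pairs $(a,a')\in E(S)^2$ with $a\equiv a'\pmod p$. The diagonal contributes $1/|E(S)|$. By~\eqref{eq:height}, any other pair is congruent modulo at most $m$ primes larger than $m$. So these pairs contribute at most $m/|\PP_m|\leq2s^{10}/x$ to the mean.
\end{proof}

Our next goal is to remove the factor $s^{10}$ when $E_m$ is a little larger than $x$. Let
\[
j:=\lceil2s/\ln s\rceil,\qquad H:=\lceil1000\sqrt s\,\rceil,
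\]
and fix a set $\QQ$ of $4j$ primes in $(s,10s]$, which exists by the prime number theorem. We first show that, for most $p$, no subset of $\F_p$ is nearly invariant under many of the translations by $\bar q$ with $q\in\QQ$.

\begin{lemma}\label{lem:expand}
All but $O(x/s^{12})$ of the primes $p\in(10s,x]$ have the following property. For every $A\subseteq\F_p$ and every $\QQ'\subseteq\QQ$ with $|\QQ'|\geq2j$,
\begin{equation}\label{eq:expand}
\Av_{q\in\QQ'}|(A+\bar q)\setminus A|\geq\frac{|A|(p-|A|)}{4Hp}.
\end{equation}
\end{lemma}

\begin{proof}
Call $p$ exceptional if there are an integer $r$ with $0<|r|<p/2$ and a set $\QQ_0\subseteq\QQ$ of size $j$ such that $\|r\bar q/p\|\leq1/H$ for all $q\in\QQ_0$. In this case, for each $q\in\QQ_0$ we can write $r=qa_q+pc_q$ with integers $a_q$ and $c_q$ such that $|a_q|\leq p/H$. It follows that
\[
r\equiv pc_q\pmod q,\qquad|c_q|\leq\frac12+\frac{\sqrt s}{100}.
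\]
The set $\QQ_0$ and the integers $c_q$ determine $p$. Indeed, if $(p',r')$ gives the same data, then $rp'-r'p$ is divisible by $\prod_{q\in\QQ_0}q>s^j\geq x^2$, while $|rp'-r'p|<x^2$. Thus $rp'=r'p$, and so $p=p'$. Each $c_q$ has at most $\sqrt s/48$ possible values, so the number of exceptional primes is at most
\[
2^{4j}\Big(\frac{\sqrt s}{48}\Big)^j=\frac{s^{j/2}}{3^j}\leq\frac{x\sqrt s}{3^j}\ll\frac{x}{s^{12}}.
\]

Now let $p$ be non-exceptional, and let $h$ run over $\{1,\dots,H\}$. If $p\nmid r$, at least half of the $q\in\QQ'$ satisfy $\|r\bar q/p\|>1/H$, and for these $|\Av_he^{2\pi ihr\bar q/p}|\leq1/2$. Hence $|\Av_{q,h}e^{2\pi ihr\bar q/p}|\leq3/4$, and Parseval's identity yields
\[
\Av_{q,h}|(A+h\bar q)\cap A|\leq\frac{|A|^2}{p}+\frac34\Big(|A|-\frac{|A|^2}{p}\Big).
\]
Equivalently, $\Av_{q,h}|(A+h\bar q)\setminus A|\geq|A|(p-|A|)/(4p)$. Since $|(A+h\bar q)\setminus A|\leq h\,|(A+\bar q)\setminus A|$, we obtain~\eqref{eq:expand}.
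\end{proof}

We now delete denominators from $E_m$ at random. Lemma~\ref{lem:expand} forces the set of missed classes to grow, whereas Lemma~\ref{lem:pairs} limits its final size. Therefore it must have been very small at the start.

\begin{lemma}\label{lem:cover}
Let $m<K$ and $F(m)\geq s+s^\kappa$. Then $|E_m\bmod p|\geq(1-s^{-5})p$ for all $p\in\PP_m$ outside a subset of proportion $O(s^{-5})$.
\end{lemma}

\begin{proof}
By~\eqref{eq:crude} we have $m>10s$, so that $\QQ\subseteq\{1,\dots,m\}$. For $T\subseteq\QQ$ put
\[
A_T:=E(\{1,\dots,m\}\setminus T)\bmod p.
\]
Let $\tau:=\lfloor s^\kappa\rfloor$, and note that $\tau\leq2j$. If $|T|=\tau$, then $|E(\{1,\dots,m\}\setminus T)|\geq2^{-\tau}|E_m|\geq x$, and Lemma~\ref{lem:pairs} gives $\Av_{p\in\PP_m}\,p/|A_T|\leq3s^{10}$. We average over $T$ and apply Markov's inequality. Taking Lemma~\ref{lem:expand} and~\eqref{eq:PNT} into account, we see that all but a proportion $O(s^{-5})$ of the primes in $\PP_m$ satisfy both~\eqref{eq:expand} and
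\begin{equation}\label{eq:end}
\Av_{|T|=\tau}\,\frac{p}{|A_T|}\leq s^{15}.
\end{equation}
Fix such a prime. We may assume that $A_\varnothing\neq\F_p$. Then each $A_T$ is a nonempty proper subset of $\F_p$, and we can define
\[
\psi(T):=\ln\frac{p-|A_T|}{|A_T|}.
\]

Let $|T|<\tau$ and $q\in\QQ\setminus T$. Write $A:=A_T$, $A':=A_{T\cup\{q\}}$ and $d:=|(A+\bar q)\setminus A|$. As $A=A'\cup(A'+\bar q)$, the set $(A+\bar q)\setminus A$ is contained in $(A'+2\bar q)\setminus(A'+\bar q)$, which has $|A|-|A'|$ elements. Hence $|A'|\leq|A|-d$. Since also $d\leq p-|A|$, we get
\[
\psi(T\cup\{q\})-\psi(T)\geq\ln\Big(1+\frac{d}{p-|A|}\Big)-\ln\Big(1-\frac{d}{|A|}\Big)\geq\frac{dp}{2|A|(p-|A|)}.
\]
By~\eqref{eq:expand}, the mean of the right-hand side over $q\in\QQ\setminus T$ is at least $1/(8H)$. We average over the sets $T$ of each size $0,\dots,\tau-1$ and add the results. By Jensen's inequality and~\eqref{eq:end}, this gives
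\[
\psi(\varnothing)+\frac{\tau}{8H}\leq\Av_{|T|=\tau}\,\psi(T)\leq\ln\Big(\Av_{|T|=\tau}\,\frac{p}{|A_T|}\Big)\leq15\ln s.
\]
Finally $\tau/H\gg s^{\kappa-1/2}$, and so $1-|A_\varnothing|/p\leq e^{\psi(\varnothing)}\leq s^{-5}$.
\end{proof}

We turn these lemmas into a recursion for $F$. For $s\geq0$, let $M(s)$ be the least positive integer $m$ with $F(m)>s$, and let
\begin{equation}\label{eq:B}
B(s):=\int_0^s\frac{\mathrm{d}u}{M(u)}=\int_1^\infty\frac{\min(F(v),s)}{v^2}\dd v=\int_1^{M(s)}\frac{F(v)}{v^2}\dd v+\frac{s}{M(s)}.
\end{equation}
The second expression is obtained by writing $1/M(u)$ as the integral of $v^{-2}$ over the set where $F(v)>u$. By~\eqref{eq:steps} and~\eqref{eq:crude},
\begin{equation}\label{eq:M}
s<M(s)\ll s\ln s,\qquad1\ll B(s)\ll\ln s.
\end{equation}
For $s\geq1$ we also define the function of class $C^1$
\[
b(s):=\frac1s\int_{s-1/2}^{s+1/2}B(u)\dd u.
\]
We say that a function $f$ is \emph{steady} if
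\[
f(s)=\Ot(s^{-2})\qquad\text{and}\qquad f(s+u)-f(s)=\Ot(s^{\theta-3})\quad\text{uniformly for }|u|\leq s^\kappa.
\]
The steady functions form a vector space, which contains every function that is $\Ot(s^{\theta-3})$.

\begin{lemma}\label{lem:b}
We have $M(s+u)=M(s)+\Ot(s^\theta)$ uniformly for $|u|\leq2s^\kappa$, and
\begin{equation}\label{eq:b}
sb(s)=B(s)+\Ot(s^{\theta-2}),\qquad(sb(s))'=\frac{1}{M(s)}+\Ot(s^{\theta-2}).
\end{equation}
Moreover, $b'$ and $b'\ln b$ are steady.
\end{lemma}

\begin{proof}
Let $m:=M(s-2s^\kappa)$. By~\eqref{eq:steps} and~\eqref{eq:gaps} we have $F(m+m^\theta)-F(m)>4s^\kappa$. So $M(s+2s^\kappa)\leq m+m^\theta$, which proves the first claim. It follows that $1/M(s+u)=1/M(s)+\Ot(s^{\theta-2})$ in the same range, and this implies~\eqref{eq:b}. Consequently
\[
b'(s)=\frac{(sb(s))'-b(s)}{s}=\frac{1}{sM(s)}-\frac{B(s)}{s^2}+\Ot(s^{\theta-3}),
\]
and each term on the right is steady. Since $\ln b=O(\ln s)$ and $(\ln b)'=\Ot(s^{-1})$, the product $b'\ln b$ is steady too.
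\end{proof}

\begin{lemma}\label{lem:rec}
The function $\rho(s):=e^{-s}F(e^s)-b(s)$ is steady.
\end{lemma}

\begin{proof}
Let $M:=M(s)$. For $v\in[m,m+1)$ with $m<K$, define $\delta(v)$ by
\[
\lambda_m=\delta(v)+\begin{cases}F(v)&\text{if }m<M,\\ s-\ln v&\text{if }m\geq M.\end{cases}
\]
By Lemma~\ref{lem:split} and~\eqref{eq:PNT},
\begin{equation}\label{eq:rec}
\frac{F(x)}{x}=\int_1^M\frac{F(v)\dd v}{(s-\ln v)v^2}+\frac1M+O\bigg(\frac1s\int_1^K\frac{|\delta(v)|}{v^2}\dd v+\frac1{s^3}\bigg).
\end{equation}
Lemma~\ref{lem:pairs} and Jensen's inequality give
\[
-\ln\big(e^{-F(m)}+2s^{10}e^{-s}\big)\leq\lambda_m\leq\min(F(m),s).
\]
We distinguish three ranges.
\begin{itemize}
\item If $F(m)\leq s-s^\kappa$, these bounds show that $\delta(v)\ll s^{-4}$.
\item If $|F(m)-s|<s^\kappa$, they show that $\delta(v)\ll\ln s$. By Lemma~\ref{lem:b} there are $\Ot(s^\theta)$ such integers $m$, and by~\eqref{eq:steps} they exceed $s$.
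\item If $F(m)\geq s+s^\kappa$, Lemma~\ref{lem:cover} gives $\lambda_m=\Av_{p\in\PP_m}\ln p+O(s^{-4})$. Here again $m>s$, and $\ln p=s-\ln v+O(1/m)$, so that $\delta(v)\ll1/s$.
\end{itemize}
Thus the error term in~\eqref{eq:rec} is $\Ot(s^{\theta-3})$. Subtracting $b(s)$ and using~\eqref{eq:B} and~\eqref{eq:b}, we find
\[
\rho(s)=\int_1^{M(s)}\frac{F(v)\ln v}{s(s-\ln v)v^2}\dd v+\Ot(s^{\theta-3}).
\]
Since $F(v)\leq v$, the integral is $\Ot(s^{-2})$. Now replace $s$ by $s+u$, where $|u|\leq s^\kappa$. The integrand changes by $O(s^{\kappa-3}v^{-1}\ln v)$. The upper limit moves by $\Ot(s^\theta)$, in a region where the integrand is $\Ot(s^{-3})$. Hence the integral changes by $\Ot(s^{\theta-3})$.
\end{proof}

The solutions of~\eqref{eq:FE} are the fixed points of the operator $\LL f(s):=e^{-s}f(e^s)$. With $y=e^s$, its derivatives are
\begin{equation}\label{eq:der}
\begin{aligned}
(\LL f)'(s)&=f'(y)-f(y)/y,\\
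(\LL f)''(s)&=yf''(y)-f'(y)+f(y)/y,\\
(\LL f)'''(s)&=y^2f'''(y)+f'(y)-f(y)/y.
\end{aligned}
\end{equation}
The next lemma produces a fixed point from an approximate one.

\begin{lemma}\label{lem:fix}
Let $n\in\{1,3\}$, let $V$ be of class $C^n$ on $[1,+\infty)$, and put $\Delta:=\LL V-V$. Suppose that $\Delta^{(i)}(s)\ll s^{2/3-i}$ for $0\leq i\leq n$. Then~\eqref{eq:FE} has a solution $W$ of class $C^n$ on $\R$ such that
\[
W^{(i)}(s)=V^{(i)}(s)+\Delta^{(i)}(s)+O(e^{-s/3})\qquad(0\leq i\leq n).
\]
\end{lemma}

\begin{proof}
Write $[f](s):=\sum_{i=0}^ns^{i-1}|f^{(i)}(s)|$. By~\eqref{eq:der} we have $|(\LL f)^{(i)}(s)|\leq[f](e^s)$ for $i\leq n$, and therefore $[\LL f](s)\leq4s^2[f](e^s)$. Choose $C$ and $s_0\geq1$ so that
\[
[\Delta](s)\leq Cs^{-1/3}\qquad\text{and}\qquad4s^2e^{-s/3}\leq\tfrac12s^{-1/3}\qquad\text{for }s\geq s_0.
\]
By induction, $[\LL^k\Delta](s)\leq2^{-k}Cs^{-1/3}$ for all $k\geq0$ and $s\geq s_0$. Hence $|(\LL^{k+1}\Delta)^{(i)}(s)|\leq2^{-k}Ce^{-s/3}$. It follows that
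\[
W:=V+\sum_{k\geq0}\LL^k\Delta=\lim_{k\to\infty}\LL^kV
\]
is of class $C^n$ on $[s_0,+\infty)$, where it satisfies $\LL W=W$ and the stated estimates. For $k$ large enough, the $k$-fold exponential maps $\R$ into $(s_0,+\infty)$. Then $\LL^kW$ is the required extension of $W$ to $\R$.
\end{proof}

By Lemmas~\ref{lem:b} and~\ref{lem:rec}, the function $g:=\rho-(1+\ln b)b'$ is steady.

\begin{lemma}\label{lem:W}
Equation~\eqref{eq:FE} has a solution $W$ of class $C^3$ such that
\begin{equation}\label{eq:W}
W''(s)=b(s)+g(s)+\Ot(s^{\theta-3}),\qquad W'''(s)=b'(s)+\Ot(s^{\theta-3}).
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be a function on $[1,+\infty)$ with $V''=b$, and let $\Delta:=\LL V-V$. For large $s$ put $y:=e^s$, $m:=M(y)$ and $t:=\ln m$. By~\eqref{eq:der} and~\eqref{eq:b},
\begin{equation}\label{eq:LV}
(\LL V)''(s)+(\LL V)'''(s)=y\,\frac{\mathrm{d}}{\mathrm{d}y}\big(yb(y)\big)=\frac ym+O(e^{-s/3}).
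\end{equation}
We have $y<F(m)\leq y+\ln2$, so that $y/m=b(t)+\rho(t)+O(e^{-s})$. Furthermore $0<t-s\ll\ln s$, by~\eqref{eq:M}. As $b'$ and $\rho$ are steady, we deduce that
\begin{equation}\label{eq:ym}
e^{s-t}=\frac ym=b(s)+(t-s)b'(s)+\rho(s)+\Ot(s^{\theta-3}).
\end{equation}
Since $b(s)\gg1/s$, taking logarithms gives $t-s=-\ln b(s)+\Ot(s^{-1})$. We insert this in the right-hand side of~\eqref{eq:ym}, and subtract $V''+V'''=b+b'$ from~\eqref{eq:LV}. The result is
\[
f(s):=\Delta''(s)+\Delta'''(s)=g(s)+\Ot(s^{\theta-3}).
\]
The function $f$ is continuous and steady, and in particular it is bounded. Integrating $(e^s\Delta'')'=e^sf$, we obtain
\[
\Delta''(s)=e^{1-s}\Delta''(1)+\int_0^{s-1}e^{-u}f(s-u)\dd u=f(s)+\Ot(s^{\theta-3}),
\]
because the range $u>s^\kappa$ is negligible. Therefore
\[
\Delta''(s)=g(s)+\Ot(s^{\theta-3})=\Ot(s^{-2}),\qquad\Delta'''(s)=\Ot(s^{\theta-3}).
\]
In particular $\Delta'(s)$ tends to a limit $c$. Adding $cs$ to $V$ leaves $V''$ unchanged and adds $c-cs$ to $\Delta$, so we may assume that $c=0$. Then $\Delta'(s)=\Ot(s^{-1})$, and $\Delta(s)$ is bounded by a power of $\ln s$. Since $\theta<2/3$, Lemma~\ref{lem:fix} applies with $n=3$ and gives~\eqref{eq:W}.
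\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be as in Lemma~\ref{lem:W}. Then $1\ll sW''(s)\ll\ln s$, so that $W'(s)\to+\infty$, $W(s)/s\to+\infty$ and $W'(s)=o(s)$. Since $W(s)$ and $W(e^s)$ have the same sign, $W$ is positive everywhere. Differentiating~\eqref{eq:FE}, we get
\begin{equation}\label{eq:FE2}
W'(s)=W(\ln s)+W'(\ln s),\qquad sW''(s)=W'(\ln s)+W''(\ln s).
\end{equation}
Together with Lemma~\ref{lem:rec} and~\eqref{eq:W}, this shows that for $x=e^s$
\begin{equation}\label{eq:first}
\frac{\ln x}{x}F(x)=sW''(s)+o(1)=W'(\ln_2x)+o(1)\sim W(\ln_3x).
\end{equation}

Suppose that $W_1$ is another continuous solution of~\eqref{eq:FE} with $W_1(\ln_3N)\sim W(\ln_3N)$. The quotient $Q:=W_1/W$ satisfies $Q(e^s)=Q(s)$. Given $u\in\R$, let $N_k$ be the least integer not below the $k$-fold exponential of $u$. Then $\ln_kN_k\to u$, and so $Q(u)=\lim Q(\ln_kN_k)=\lim Q(\ln_3N_k)=1$. This proves the uniqueness.

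By~\eqref{eq:W} we have $\ln W''(s)=\ln b(s)+\Ot(s^{-1})$, and hence
\[
W''(s)+\big(1+\ln W''(s)\big)W'''(s)=b(s)+\rho(s)+\Ot(s^{\theta-3})=\frac{F(e^s)}{e^s}+\Ot(s^{\theta-3}).
\]
Taking $\theta=0.525$ we obtain~(i).

It remains to prove~(ii). The function $P(s):=sW''(s)$ is $O(\ln s)$, and it tends to infinity by~\eqref{eq:FE2}. So the maximum in~(ii) exists, and $X:=X_N$ tends to infinity with $N$. By~\eqref{eq:b} and~\eqref{eq:W},
\begin{equation}\label{eq:P}
P(s)=B(s)+sg(s)+\Ot(s^{\theta-2}),\qquad P'(s)=\frac{1}{M(s)}+\Ot(s^{\theta-2}).
\end{equation}
As $P'(X)=1/N$, it follows that $M(X)\sim N$, and so $N/\ln N\ll X\ll N$. The number $Y:=F(N)$ satisfies the same bounds. The inequality $P(X)-X/N\geq P(Y)-Y/N$ and~\eqref{eq:P} now give
\begin{equation}\label{eq:max}
\int_Y^X\frac{M(u)-N}{NM(u)}\dd u\leq Xg(X)-Yg(Y)+\Ot(N^{\theta-2}).
\end{equation}
We have $M(u)\ll N$ between $X$ and $Y$. Moreover, \eqref{eq:steps} implies that
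\[
M(u)-N\geq u-Y\quad\text{if }u>Y,\qquad N-M(u)\geq\lfloor Y-u\rfloor\quad\text{if }0\leq u<Y.
\]
We may assume that $|X-Y|\geq2$, and then the left-hand side of~\eqref{eq:max} is $\gg(X-Y)^2/N^2$.

The right-hand side of~\eqref{eq:max} is $\Ot(N^{-1})$, so that $X-Y=\Ot(N^{1/2})$. In particular $|X-Y|\leq Y^\kappa$, and we can use the steadiness of $g$ to get the better estimate
\[
Xg(X)-Yg(Y)=X\big(g(X)-g(Y)\big)+(X-Y)g(Y)=\Ot(N^{\theta-2}).
\]
A second application of~\eqref{eq:max} yields $X-Y=\Ot(N^{\theta/2})$. The choice $\theta=0.525$ proves~(ii), and under the Riemann hypothesis we may take $\theta$ arbitrarily close to $1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:UR}}\label{sec:UR}

Call a finite set $S$ of positive integers \emph{free} if $|E(S)|=2^{|S|}$. Thus $R(x)$ is the largest size of a free subset of $[1,x]$. Every finite subset of $\UU$ is free. Indeed, if two disjoint sets, not both empty, have the same sum of reciprocals, and $n$ is the largest element of their union, then $E_{n-1}$ meets $E_{n-1}+1/n$. Hence
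\begin{equation}\label{eq:order}
0\leq U(x)\leq R(x)\leq F(x)/\ln2.
\end{equation}
The following lemma is a variant of the argument used in~\cite{BGMS} to generate elements of $\UU$.

\begin{lemma}\label{lem:prod}
Let $p>m^m$, let $S'\subseteq\{1,\dots,m\}$, and let $S$ be a finite set of positive integers prime to $p$. Then $|E(S\cup pS')|=|E(S)|\,|E(S')|$. In particular, $mp\in\UU$ if and only if $m\in\UU$.
\end{lemma}

\begin{proof}
If $a\in E(S)$ and $a'\in E(S')$, the number $a+a'/p$ determines $a'$ modulo $p$. By~\eqref{eq:height} it therefore determines $a'$, and then $a$. For the last claim, let $S$ consist of the integers below $mp$ that are prime to $p$, and take for $S'$ the sets $\{1,\dots,m\}$ and $\{1,\dots,m-1\}$. This gives $|E_{mp}|/|E_{mp-1}|=|E_m|/|E_{m-1}|$.
\end{proof}

For $G\in\{U,R,F\}$ we put
\[
J_G(z):=\int_1^{e^z}\frac{G(v)}{v^2}\dd v,\qquad\eta(z):=\frac{(\ln z)^2}{z}.
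\]

\begin{lemma}\label{lem:recG}
For $G\in\{U,R,F\}$ we have
\[
G(x)=\frac{x}{\ln x}\Big(J_G(\ln_2x)+O\big(\eta(\ln_2x)\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $s:=\ln x$, $z:=\ln s$ and $\ell:=\lfloor s/(2z)\rfloor$. By~\eqref{eq:crude} and~\eqref{eq:M} we have $F(v)/v\ll(\ln_2z)^2/z$ for $\ell\leq v\leq M(s)$, and $\ln(M(s)/\ell)\ll\ln z$. Since $s<F(M(s))$, it follows that
\begin{equation}\label{eq:tail}
\int_\ell^{M(s)}\frac{F(v)}{v^2}\dd v+\frac{s}{M(s)}\ll\eta(z).
\end{equation}
Hence $B(s)=J_F(z)+O(\eta(z))$, and the case $G=F$ follows from Lemma~\ref{lem:rec}. Furthermore, \eqref{eq:PNT}, \eqref{eq:order} and~\eqref{eq:tail} show that in all three cases
\[
\Sigma_G:=\sum_{x/\ell<p\leq x}G(x/p)=\sum_{m<\ell}|\PP_m|\,G(m)=\frac xs\Big(J_G(z)+O(\eta(z))\Big).
\]

Let $S_0$ be the set of integers up to $x$ with no prime factor above $x/\ell$. The remaining integers up to $x$ are partitioned into the sets of multiples of the primes $p>x/\ell$. Lemma~\ref{lem:prod} applies to each of these sets, because $x/\ell>\sqrt x\geq\ell^\ell$. Thus $F(x)=\Sigma_F+\ln|E(S_0)|$, and the two estimates just proved give
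\[
\ln|E(S_0)|\ll x\eta(z)/s.
\]
Consequently every free subset of $S_0$ has $O(x\eta(z)/s)$ elements.

By Lemma~\ref{lem:prod}, exactly $\Sigma_U$ elements of $\UU\cap[1,x]$ lie outside $S_0$. This settles the case $G=U$. A free subset of $[1,x]$ contains at most $R(x/p)$ multiples of $p$, so that $R(x)\leq\Sigma_R+O(x\eta(z)/s)$. Conversely, choose a largest free set $S_p\subseteq[1,x/p]$ for each $p\in(x/\ell,x]$. The union of the sets $pS_p$ is free by Lemma~\ref{lem:prod}, and so $R(x)\geq\Sigma_R$.
\end{proof}

\begin{lemma}\label{lem:small}
We have $U(1)>0$, $R(36)>U(36)$ and $F(6)/\ln2>R(6)$.
\end{lemma}

\begin{proof}
The first claim is clear. The third holds because $|E_6|=52$ is not a power of $2$. The list of the elements of $\UU$ up to $100$ in~\cite{BGMS} shows that $U(36)=24$, so it suffices to find a free subset of $[1,36]$ with $25$ elements.

The set $\{1,2,4,9,18,36\}$ is free: multiplied by $36$, its reciprocals are the same six numbers, and each of these exceeds the sum of the smaller ones. By Lemma~\ref{lem:prod} we can adjoin $p$ and $2p$ for $p=5,7,11,13,17$. We then adjoin $8$, $16$, $19$, $23$, $25$, $27$, $29$, $31$, $32$, in this order. Each of them is a prime power that divides none of the earlier numbers, so it doubles the number of subset sums.
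\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UR}]
Let $G\in\{U,R\}$. The function $J_G$ is locally Lipschitz, and $J_G'(z)=e^{-z}G(e^z)$ almost everywhere. By~\eqref{eq:crude}, \eqref{eq:order} and Lemma~\ref{lem:recG}, we have almost everywhere
\[
J_G'(z)\ll\eta(z),\qquad\frac{\mathrm{d}}{\mathrm{d}z}J_G(e^z)=J_G(z)+O(\eta(z)).
\]
Let $V$ be a primitive of $J_G$, and let $\Delta:=\LL V-V$. By~\eqref{eq:der},
\[
\Delta(z)+\Delta'(z)=J_G(e^z)-V(z)-J_G(z).
\]
So $\Delta'$ is locally Lipschitz, and $(e^z\Delta')'=e^z(\Delta'+\Delta'')\ll e^z\eta(z)$ almost everywhere. Integrating, we get $\Delta'(z)\ll\eta(z)$ and $\Delta(z)\ll(\ln z)^3$. Lemma~\ref{lem:fix} with $n=1$ now provides a solution $W_G$ of~\eqref{eq:FE}, of class $C^1$, such that
\begin{equation}\label{eq:WG}
W_G'(z)=J_G(z)+O(\eta(z)).
\end{equation}
With Lemma~\ref{lem:recG}, this proves the first formula of the theorem. Since $1\ll J_G(z)=o(z)$, we have $W_G'(z)=o(W_G(z))$. The asymptotic equivalence then follows from the identity $W_G'(z)=W_G(\ln z)+W_G'(\ln z)$.

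Finally, comparing~\eqref{eq:first} with Lemma~\ref{lem:recG} gives $W'(z)=J_F(z)+o(1)$. Let $(D,Z)$ be one of the pairs
\[
(U,\,W_U),\qquad(R-U,\,W_R-W_U),\qquad(F/\ln2-R,\,W/\ln2-W_R).
\]
By~\eqref{eq:WG}, in each case $Z'(z)=\int_1^{e^z}D(v)v^{-2}\dd v+o(1)$. The function $D$ is nonnegative by~\eqref{eq:order}, and it is positive on an interval by Lemma~\ref{lem:small}. Hence $Z'(z)$ eventually exceeds a positive constant, and $Z(z)\to+\infty$. As $Z$ satisfies~\eqref{eq:FE}, it is positive everywhere.
\end{proof}

\end{document}
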